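\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\se}{\mathsf e}
\newcommand{\tK}{\tilde K}
\newcommand{\hK}{\hat K}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A difference representation of Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit $q$-difference operators that add or remove a column
of any given height in the partition indexing a Koornwinder polynomial,
answering a question of Kirillov and Noumi. Every Koornwinder polynomial is
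thus obtained from $1$ by difference operators alone, one for each column,
so the integrals in Rains's difference-integral representation can be
dispensed with. The raising operators have order three and shift the
parameters. We prove that the shift is unavoidable, and that the order is
optimal unless the column has full height. We also remove the integrals from
the elliptic version of the representation, using operators of higher order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The polynomials $K_\lambda(z;\bt)$ of Koornwinder \cite{Ko} depend on $q$,
$t$ and $\bt=(t_0,t_1,t_2,t_3)$. They are Laurent polynomials in
$z_1,\dots,z_n$, invariant under the group $W$ of permutations and inversions
of the variables. They have the form $m_\lambda+\text{dominated terms}$, and
are orthogonal on the unit torus for the density
\[
\Delta(z;\bt)=\prod_{i}\frac{(z_i^{\pm2};q)_\infty}
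{\prod_{r}(t_rz_i^{\pm1};q)_\infty}
\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)_\infty}
{(tz_i^{\pm1}z_j^{\pm1};q)_\infty}.
\]

In \cite[Theorem 4.2]{R}, Rains built $K_\lambda$ from the constant $1$ by
two kinds of steps. A difference operator adds a column of the full height
$n$ to $\lambda$, and a contour integral raises the number of variables.
Shorter columns can only be reached through the integrals. The same is true
of his construction of the elliptic biorthogonal functions \cite{Rx}.

For Macdonald polynomials of type $A$ no integrals are needed. Lapointe and
Vinet \cite{LV} and Kirillov and Noumi \cite{KN} found, for each $m\le n$,
difference operators that add a column of height $m$ to every $\lambda$ with
$\ell(\lambda)\le m$. Kirillov and Noumi asked for raising and lowering
operators in the Koornwinder case \cite[Remark 5.3]{KN}. Koornwinder
\cite{Ko2} and Sahi \cite{S2} gave degree-dependent operators for $n=1$ (and,
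in \cite{Ko2}, partial results for $BC_2$ at $q=1$), and Kakei \cite{Ka}
treated the Hermite and Laguerre limits. There are also creation formulas that
use reflection operators and pass through the nonsymmetric polynomials; see
\cite{S} and, for recent refinements, \cite{CGR}. We know of no earlier
solution for columns of height $0<m<n$.

In the present note we give one. Say that an operator has \emph{order $k$} if
it has the form
\[
(Bf)(z)=\sum_{\delta\in\{-k,2-k,\dots,k\}^n}B_\delta(z)f(q^{\delta/2}z)
\]
with rational coefficients $B_\delta$. Thus Rains's difference operators have
order one and Koornwinder's has order two. We construct an operator $B_m$ of
order three, independent of $\lambda$, that takes $K_\lambda(z;q^{1/2}\bt)$
to an explicit multiple of $K_{\lambda+1^m}(z;\bt)$ whenever
$\ell(\lambda)\le m$ (Theorem \ref{thm:raise}). There is a corresponding
lowering operator of order one (Theorem \ref{thm:lower}). This gives a purely
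difference representation of $K_\lambda$ (Theorem \ref{thm:rep}). We show
that the parameters must be shifted, and that order three is minimal for
$0<m<n$ (Theorem \ref{thm:opt}). Finally, Theorem \ref{thm:ell} gives a
purely difference representation of the elliptic functions. There our
operators are not explicit, and we do not determine the optimal order.

Several ideas are borrowed. Removing unwanted Pieri terms with an
eigenoperator is due to Lapointe and Vinet. Extracting a coefficient from a
generating operator, tuned to vanish in row $m+1$, is modelled on \cite{KN}.
Passing between difference equations and recurrences by evaluation symmetry
follows Koornwinder and van Diejen \cite{vD2}. Unlike \cite{R}, we take
Macdonald's (proved) conjectures as input.

\subsection*{Notation}
We work over $\F=\mathbb Q(q^{1/2},t^{1/2},t_0,t_1,t_2,t_3)$, and adjoin
$\hat t_0$ when convenient, where
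\[
\tau=t_0t_1t_2t_3,\qquad \hat t_0=\sqrt{\tau/q},\qquad
\hat t_r=t_0t_r/\hat t_0\quad(r=1,2,3).
\]
To integrate, we embed $\F$ in $\mathbb R$ with all six parameters in $(0,1)$,
and set $\langle f,g\rangle=\int fg\,\Delta$ over the torus. ``Symmetric''
means $W$-invariant. \emph{A prime denotes the substitution
$\bt\mapsto q^{1/2}\bt$}, and the conjugate partition is $\lambda^\top$. We
write $[x,y]=x+x^{-1}-y-y^{-1}$ and $|\eps|=\sum|\eps_i|$. We abbreviate
$e_r(\psi(z_1),\dots,\psi(z_n))$ to $e_r(\psi(z))$, and put
$\se_r=e_r(z+1/z)$. Let
\[
\zeta(\nu)=(t_0q^{\nu_i}t^{n-i})_i,\qquad
s(\lambda)=(\hat t_0q^{\lambda_i}t^{n-i})_i ,
\]
and note that $s'(\lambda)=s(\lambda+1^n)$.

Put $k_\lambda=K_\lambda(\zeta(0))$ and $\tK_\lambda=K_\lambda/k_\lambda$,
and let $\hK_\nu$ be $\tK_\nu$ with parameters $\hat t_r$. By \cite{vD2,S},
\begin{gather}
\tK_\lambda(\zeta(\nu))=\hK_\nu(s(\lambda)),\label{eq:sym}\\
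k_\lambda=(t_0t^{n-1})^{-|\lambda|}t^{n(\lambda)}
\frac{C^0_\lambda(t^n)\prod_{r=1}^3C^0_\lambda(t^{n-1}t_0t_r)}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}\tau/q)}.\label{eq:k}
\end{gather}
Here $n(\lambda)=\sum(i-1)\lambda_i$, and $C^0_\lambda(x)$, $C^-_\lambda(x)$,
$C^+_\lambda(x)$ are the products over $(i,j)\in\lambda$ of, respectively,
\[
1-q^{j-1}t^{1-i}x,\qquad 1-q^{\lambda_i-j}t^{\lambda^\top_j-i}x,\qquad
1-q^{\lambda_i+j-1}t^{2-\lambda^\top_j-i}x.
\]

We also need van Diejen's commuting operators \cite{vD1}, \cite[\S3]{vD2}. Let
\[
\sv(x)=t^{-1/2}\frac{1-tx}{1-x},\qquad
\sw(x)=\frac{\prod_{r=0}^3(1-t_rx)}{\hat t_0(1-x^2)(1-qx^2)}.
\]
For $\eps,\eta\in\{0,\pm1\}^n$ with disjoint supports $J,L$, put
$x_j=z_j^{\eps_j+\eta_j}$ and
\begin{align*}
V_\eps&=\prod_{j\in J}\sw(x_j)\prod_{j<k\in J}\sv(x_jx_k)\sv(qx_jx_k)
\prod_{j\in J,\,k\notin J}\sv(x_jz_k)\sv(x_j/z_k),\\
U_{\eps\eta}&=\prod_{j\in L}(-\sw(x_j))
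\prod_{j<k\in L}\sv(x_jx_k)\sv(1/qx_jx_k)
\prod_{j\in L,\,k\notin J\cup L}\sv(x_jz_k)\sv(x_j/z_k).
\end{align*}
Their generating function (compare \cite{KNS}) is the operator of order two
\[
(H(u)f)(z)=\sum_{\eps,\eta}\ \prod_{j=0}^{n-1-|\eps|-|\eta|}[\hat t_0t^j,u]
\ V_\eps(z)U_{\eps\eta}(z)f(q^\eps z).
\]
Van Diejen's eigenvalues are the coefficients in a Newton expansion of
$\prod_i[s_i,u]$, so that
\begin{equation}\label{eq:H}
H(u)K_\lambda=\prod_{i=1}^n[s_i(\lambda),u]\ K_\lambda .
\end{equation}
The dual statement is the Pieri rule \cite[\S4]{vD2}, valid for all parameters
by \cite{S}. We use only this part of it: if $\eps\in\{0,\pm1\}^n$,
$|\eps|=r$ and $\mu+\eps$ is a partition, then the coefficient of
$\tK_{\mu+\eps}$ in $\se_r\tK_\mu$ is $\hat V_\eps(s(\mu))$. The hat
indicates that $t_0,\dots,t_3$ and $\hat t_0,\dots,\hat t_3$ are interchanged.

\section{Difference operators}

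We begin by inserting an extra coefficient in two of the operators of
\cite{R}.

\begin{defn}
Let
\[
\omega^-(z)=\prod_i\frac{z_i}{1-z_i^2}\prod_{i<j}\frac{1-tz_iz_j}{1-z_iz_j},
\qquad
\omega^+(z)=\omega^-(z)\prod_i z_i^{-2}\prod_{r=0}^3(1-t_rz_i).
\]
For an $S_n$-invariant Laurent polynomial $G$, define
\[
(D^\pm[G]f)(z)=\sum_{\sigma\in\{\pm1\}^n}
(G\omega^\pm)(z_1^{\sigma_1},\dots,z_n^{\sigma_n})\,f(q^{\sigma/2}z).
\]
\end{defn}

For $G=1$, Corollaries 2.4 and 2.5 of \cite{R} give
\begin{gather}
D^-[1]K_\lambda=q^{-|\lambda|/2}\prod_{i=1}^n(1-q^{\lambda_i}t^{n-i})\,
K'_{\lambda-1^n},\label{eq:Dminus}\\
D^+[1]\tK'_\lambda=d\,\tK_{\lambda+1^n},\qquad
d=\prod_{j=0}^{n-1}\frac{\prod_{r=1}^3(1-t^jt_0t_r)}{t^jt_0}.\label{eq:Dplus}
\end{gather}
The arguments of \cite[\S2]{R} extend to general $G$ as follows.

\begin{lem}\label{lem:adj}
Suppose every exponent in $G$ lies in $\{0,\pm1\}$. Then $D^-[G]m_\lambda$
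and $D^+[G]m_\lambda$ are symmetric polynomials, whose monomials are dominated
by $\lambda$ and $\lambda+2^n$ respectively. With
$G^*(z)=G(q^{-1/2}/z_1,\dots,q^{-1/2}/z_n)$,
\[
\langle f,D^+[G]g\rangle=q^{n/2}\langle D^-[G^*]f,g\rangle'.
\]
\end{lem}

\begin{proof}
Let $A=\prod_i(z_i-z_i^{-1})\prod_{i<j}[z_i,z_j]$, which has leading exponent
$(n,\dots,1)$. Then
$A\omega^-=(-1)^n\prod_{i<j}(z_i^{-1}-z_j^{-1}+tz_i-tz_j)$, whose exponents
lie in the convex hull of $W(n-1,\dots,0)$. So $A\,D^-[G]m_\lambda$ is a
$W$-antisymmetric polynomial with exponents in the hull of
$W(\lambda+(n,\dots,1))$, and we may divide by $A$. For $D^+$ the hull grows
by $2^n$.

For adjointness, symmetry reduces the left side to $2^n$ times the term with
$\sigma=1^n$. Putting $y_i=q^{-1/2}/z_i$ and comparing factors gives
$\omega^+(z)\Delta(z;\bt)=q^{n/2}\omega^-(y)\Delta(y;q^{1/2}\bt)$. This
function has no poles when all $|z_i|$ have a common value in $[1,q^{-1/2}]$.
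We may therefore move the contour to $|y_i|=1$ and symmetrize again.
\end{proof}

The next lemma recognizes a difference operator from its values on a lattice.

\begin{lem}\label{lem:transfer}
Let $a,q,t$ be multiplicatively independent, and put
$x(\lambda)=(aq^{\lambda_i}t^{n-i})_i$. Let $S\subset\Z^n$ be finite and
$W$-stable. Suppose $X$ is a linear operator on symmetric polynomials with
\[
(Xg)(x(\lambda))=\sum_{\eps\in S}C_{\lambda,\eps}\,g(q^\eps x(\lambda))
\]
for all $g$ and all partitions $\lambda$. Then there are unique rational
functions $C_\eps$ with $(Xg)(x)=\sum_{\eps\in S}C_\eps(x)g(q^\eps x)$. They
satisfy $C_\eps(x(\lambda))=C_{\lambda,\eps}$, and
$C_{\pi\eps}(\pi x)=C_\eps(x)$ for $\pi\in W$.
\end{lem}

\begin{proof}
Fix $\lambda^0$. The points $q^\eps x(\lambda^0)$ lie in distinct $W$-orbits.
So there are symmetric polynomials $g_\eta$, $\eta\in S$, for which the matrix
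$(g_\eta(q^\eps x))$ is invertible at $x=x(\lambda^0)$. Define the $C_\eps$ by
requiring the desired identity for these $g_\eta$; this also proves
uniqueness. Then $C_\eps(x(\lambda))=C_{\lambda,\eps}$ at every $x(\lambda)$
where the matrix is invertible. Such points are Zariski dense, so the identity
holds for all $g$. They include $x(\lambda^0)$, and $\lambda^0$ was arbitrary.
The last claim follows from uniqueness, since $g$ and $Xg$ are symmetric.
\end{proof}

\begin{thm}\label{thm:band}
Let $E=D^+[\prod_i(\alpha z_i+\beta+\gamma/z_i)]$ and $s=s'(\lambda)$. Then
\[
E\tK'_\lambda=\sum_{\eps\in\{0,\pm1\}^n}C_{\lambda,\eps}\,
\tK_{\lambda+1^n+\eps},
\]
where only partitions occur. Each $C_{\lambda,\eps}$ is a form of degree $n$
in $\alpha,\beta,\gamma$, divisible by
$\prod_{i:\,\eps_i\ne0}(\gamma-\alpha\hat t_0s_i^{\eps_i})$.
\end{thm}

\begin{proof}
If $K_\mu$ occurs in $EK'_\lambda$, then Lemma \ref{lem:adj} and
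orthogonality give $\lambda\le\mu\le\lambda+2^n$ in dominance order. So we
have an expansion of the stated shape, with $\eps$ ranging over a finite
$W$-stable set $S$ independent of $\lambda$.

Evaluate $Ef$ at $\zeta(\nu)$. The term indexed by $\sigma$ involves
$f(\zeta'(\kappa))$, where $\kappa_i=\nu_i+(\sigma_i-1)/2$. If $\kappa_n<0$,
its coefficient contains the vanishing factor $1-t_0/z_n$. If
$\kappa_i<\kappa_{i+1}$, it contains the vanishing factor $1-tz_{i+1}/z_i$.
Hence $(Ef)(\zeta(\nu))=\sum_\kappa b_{\nu\kappa}f(\zeta'(\kappa))$, a finite
sum over partitions. Define $X$ by
$X\hK_\nu=\sum_\kappa b_{\nu\kappa}\hK'_\kappa$. By \eqref{eq:sym},
\[
(X\hK_\nu)(s'(\lambda))=(E\tK'_\lambda)(\zeta(\nu))
=\sum_{\eps\in S}C_{\lambda,\eps}\,\hK_\nu(q^\eps s'(\lambda)).
\]
The $\hK_\nu$ form a basis, so Lemma \ref{lem:transfer} applies to the
coefficient of each monomial in $\alpha,\beta,\gamma$. Thus
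$C_{\lambda,\eps}=C_\eps(s'(\lambda))$ for $W$-equivariant rational functions
$C_\eps$.

It now suffices to study the first variable. If $f=z_1^lf_0+O(z_1^{l-1})$ as
$z_1\to\infty$, then the definition of $E$ gives
\[
Ef=q^{-l/2}(\gamma-\alpha q^lt^{n-1}\tau)\,z_1^{l+2}\,E^{(n-1)}f_0
+O(z_1^{l+1}),
\]
where $E^{(n-1)}$ is the same operator in $z_2,\dots,z_n$. The $K_\mu$ with
$\mu_1\le l$ span the symmetric polynomials of degree at most $l$ in $z_1$.
Take $f=\tK'_\lambda$, and note that
$q^{\lambda_1}t^{n-1}\tau=\hat t_0s_1$. We find that $C_\eps=0$ if
$\eps_1\ge2$, and that $C_\eps$ vanishes at $\gamma=\alpha\hat t_0s_1$ if
$\eps_1=1$. These statements hold at every $s'(\lambda)$, hence identically in
$s$.

By equivariance, $C_\eps=0$ unless $\eps\in\{0,\pm1\}^n$, and $C_\eps$
vanishes at $\gamma=\alpha\hat t_0s_i^{\eps_i}$ whenever $\eps_i\ne0$. These
roots are distinct, which gives the divisibility.
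\end{proof}

\begin{cor}\label{cor:band}
In $D^+[e_N(\alpha z+\gamma/z)]\tK'_\lambda$, only terms
$\tK_{\lambda+1^n+\eps}$ with $\eps\in\{0,\pm1\}^n$ and $|\eps|\le N$ occur.
The coefficient of such a term is divisible by
$\prod_{\eps_i\neq0}(\gamma-\alpha\hat t_0s_i^{\eps_i})$, where
$s=s'(\lambda)$. When $|\eps|=N$, it equals
\begin{equation}\label{eq:extreme}
d\,\hat V_\eps(s)\prod_{i:\,\eps_i\ne0}
\frac{\gamma-\alpha\hat t_0s_i^{\eps_i}}{1-\hat t_0s_i^{\eps_i}}.
\end{equation}
\end{cor}

\begin{proof}
Take the coefficient of $\beta^{n-N}$ in Theorem \ref{thm:band}. This is a
form of degree $N$ in $\alpha,\gamma$, divisible by $|\eps|$ linear factors.
So it vanishes for $|\eps|>N$, and for $|\eps|=N$ it is determined by its
value at $\alpha=\gamma=1$. There the operator is $\se_ND^+[1]$, and
\eqref{eq:Dplus} and the Pieri rule apply.
\end{proof}

\section{Raising and lowering operators}

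Throughout this section $1\le m\le n$, $N=n-m$ and $b=q\hat t_0$, so that
$b^2=q\tau$.

\begin{defn}
Define operators of orders three and one, with coefficients over $\F$, by
\begin{align*}
B_m(\bt)&=\frac{(-1)^Nb^nt^{\binom n2+\binom N2}}
{(q;t)_N\prod_{0\le r<r'\le3}(t_rt_{r'};t)_N}\
H(bt^{N-1})\ D^+\bigl[e_N(z+t^{N-1}\tau/z)\bigr],\\
L_m&=D^-\bigl[e_N(1/z)\bigr].
\end{align*}
\end{defn}

\begin{thm}\label{thm:raise}
If $\ell(\lambda)\le m$, then
$B_m(\bt)K_\lambda(z;q^{1/2}\bt)=c_\lambda K_{\lambda+1^m}(z;\bt)$, where
\[
c_\lambda=q^{-3|\lambda|/2}\prod_{i=1}^m(1-q^{\lambda_i}t^{m+1-i})
(1-q^{\lambda_i}t^{2n-m-i}\tau)(1-q^{\lambda_i+1}t^{n-1-i}\tau).
\]
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:band} with $\alpha=1$ and $\gamma=t^{N-1}\tau$, and
consider the term $\mu=\lambda+1^n+\eps$. If $N=0$, only $\eps=0$ occurs. If
$N>0$, then $s_{m+1}=bt^{N-1}$, and there are three cases.
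\begin{enumerate}
\item If $\eps_{m+1}=1$, the coefficient is divisible by
$\gamma-\hat t_0s_{m+1}=0$.
\item If $\eps_{m+1}=0$, then $s_{m+1}(\mu)=bt^{N-1}$, so $H(bt^{N-1})$
annihilates $K_\mu$ by \eqref{eq:H}.
\item If $\eps_{m+1}=-1$, then $\mu_{m+1}=0$. Since $\mu$ is a partition,
$\eps_i=-1$ for all $i>m$. Now $|\eps|\le N$ forces $\eps_i=0$ for $i\le m$.
\end{enumerate}
So only $\mu=\lambda+1^m$ survives, and it remains to find its coefficient.

Put $y_i=q^{\lambda_i}t^{n-i}$, so that $s_i=by_i$. The quantities
$s_i^{\eps_i}$, $i>m$, are $x_j=1/bt^j$ for $0\le j<N$. The one-variable
factors of \eqref{eq:extreme} are
\[
\frac{(\gamma-\hat t_0x_j)\prod_{r=1}^3(1-\hat t_rx_j)}
{t_0(1-x_j^2)(1-qx_j^2)}
=t_0\frac{(1-qt^{N-1+j}\tau)\prod_{1\le r<r'\le3}(1-t^jt_rt_{r'})}
{(1-t^{2j}\tau)(1-qt^{2j}\tau)}.
\]
The remaining factors are
\begin{gather*}
\sv(x_jx_k)\sv(qx_jx_k)=t\prod_{c\in\{\tau,q\tau\}}
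\frac{1-ct^{j+k-1}}{1-ct^{j+k}}\qquad(j<k),\\
\prod_{j<N}\sv(x_js_i)\sv(x_j/s_i)=
\frac{(1-ty_i)(1-q\tau y_i/t)}{(1-t^{1-N}y_i)(1-qt^{N-1}\tau y_i)}
\qquad(i\le m).
\end{gather*}
By telescoping,
\[
\prod_{j<N}\frac1{1-ct^{2j}}\prod_{j<k<N}\frac{1-ct^{j+k-1}}{1-ct^{j+k}}
=\frac1{(ct^{N-1};t)_N}.
\]
Hence \eqref{eq:extreme} equals
\begin{equation}\label{eq:one}
d\,t_0^Nt^{\binom N2}
\frac{\prod_{1\le r<r'\le3}(t_rt_{r'};t)_N}{(t^{N-1}\tau;t)_N}
\prod_{i\le m}
\frac{(1-ty_i)(1-q\tau y_i/t)}{(1-t^{1-N}y_i)(1-qt^{N-1}\tau y_i)}.
\end{equation}
By \eqref{eq:H}, the eigenvalue of $H(bt^{N-1})$ on $K_{\lambda+1^m}$ is
\begin{equation}\label{eq:two}
\frac{(q;t)_N(t^{N-1}\tau;t)_N}{(-bt^{N-1})^N}
\prod_{i\le m}\frac{(1-t^{1-N}y_i)(1-qt^{N-1}\tau y_i)}{by_i}.
\end{equation}
By \eqref{eq:k},
\begin{equation}\label{eq:three}
\frac{k_{\lambda+1^m}}{k'_\lambda}=
\frac{q^{|\lambda|/2}\,d\,t_0^Nt^{\binom N2}}{\prod_{r=1}^3(t_0t_r;t)_N}
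\prod_{i\le m}\frac{1-ty_i}{(1-t^{1-N}y_i)(1-t^N\tau y_i)}.
\end{equation}
Multiply \eqref{eq:one} by \eqref{eq:two} and by the prefactor of $B_m$, and
divide by \eqref{eq:three}. Since
$\prod_{i\le m}y_i=q^{|\lambda|}t^{\binom n2-\binom N2}$, the result is
$c_\lambda$.
\end{proof}

\begin{thm}\label{thm:lower}
If $\ell(\mu)\le m$, then
\[
L_mK_\mu(z;\bt)=q^{-|\mu|/2}\prod_{i=1}^m
\frac{(1-q^{\mu_i}t^{m-i})(1-q^{\mu_i-1}t^{n+1-i})}{1-q^{\mu_i-1}t^{m+1-i}}\
K_{\mu-1^m}(z;q^{1/2}\bt),
\]
where the right side is zero if $\mu_m=0$.
\end{thm}

\begin{proof}
Let $G=e_N(\alpha z+\gamma/z)$. By Lemma \ref{lem:adj}, the coefficient of
$K'_\lambda$ in $D^-[G^*]K_\mu$ is that of $\tK_\mu$ in $D^+[G]\tK'_\lambda$,
times a factor independent of $G$. So it vanishes unless
$\mu=\lambda+1^n+\eps$ as in Corollary \ref{cor:band}. Since $\mu_i=0$ for
$i>m$, this forces $\eps=(0^m,(-1)^N)$ and $\lambda=\mu-1^m$. The coefficient
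is then a constant multiple of $\prod_{j<N}(\gamma-\alpha/qt^j)$.

At $\alpha=\gamma=1$ we have $D^-[G^*]=D^-[1]\,\se_N$. Let
$\nu=\mu+(0^m,1^N)$. The top-degree part of a Koornwinder polynomial is a
Macdonald polynomial \cite[\S5]{vD1}. By Macdonald's Pieri rule
\cite[VI.6]{M}, the coefficient of $K_\nu$ in $\se_NK_\mu$ is therefore
\[
\prod_{i\le m}\frac{(1-q^{\mu_i}t^{m-i})(1-q^{\mu_i-1}t^{n+1-i})}
{(1-q^{\mu_i}t^{n-i})(1-q^{\mu_i-1}t^{m+1-i})}.
\]
By \eqref{eq:Dminus}, $D^-[1]$ contributes the further factor
$q^{-(|\mu|+N)/2}(q;t)_N\prod_{i\le m}(1-q^{\mu_i}t^{n-i})$. Finally, $L_m$ is
the case $(\alpha,\gamma)=(q^{1/2},0)$, and passing to that case multiplies
the coefficient by $q^{N/2}/(q;t)_N$.
\end{proof}

\section{The difference representation}

\begin{thm}\label{thm:rep}
Let $\lambda$ have columns of heights $m_1\ge\dots\ge m_l$, with $m_1\le n$.
Then
\[
K_\lambda(z;\bt)=
\frac{q^{3n(\lambda^\top)/2}\
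B_{m_1}(\bt)\,B_{m_2}(q^{1/2}\bt)\cdots B_{m_l}(q^{(l-1)/2}\bt)\,1}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}\tau/q)
\prod_{i=1}^n(q^{\lambda_i}t^{n-1-i}\tau;q)_{\lambda_i}}.
\]
\end{thm}

\begin{proof}
Add the columns from right to left by Theorem \ref{thm:raise}. At column $j$,
we replace $\lambda_i$ by $\lambda_i-j$ and $\tau$ by $q^{2j-2}\tau$. The box
$(i,j)$ thus contributes
\[
q^{-3(\lambda_i-j)/2}(1-q^{\lambda_i-j}t^{m_j+1-i})
(1-q^{\lambda_i+j-2}t^{2n-m_j-i}\tau)(1-q^{\lambda_i+j-1}t^{n-1-i}\tau).
\]
Now take the product over all boxes.
\end{proof}

For $m=n$, the operator $D^+[1]$ of order one can be used instead of $B_n$.
For shorter columns no such improvement is possible.

\begin{thm}\label{thm:opt}
Let $1\le m\le n$, and let $B$ be an operator of order $k$ over $\F$. Let
$a_0,\dots,a_3$ be integers with the parity of $k$, and let $\sharp$ denote
the substitution $t_r\mapsto q^{a_r/2}t_r$. Suppose that $BK^\sharp_{(l)}$ is
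a nonzero multiple of $K_{(l)+1^m}$ for every $l\ge0$. Then
\[
a_0+a_1+a_2+a_3=4.
\]
If $m<n$, then also $k\ge2+\max_ra_r$. In particular $k\ge3$, with equality
only if all $a_r=1$.
\end{thm}

The parity condition holds for every composition of the difference operators
of \cite{R}. It also holds for an operator with integral shifts and unchanged
parameters, so no such operator can add a column.

\begin{proof}
By symmetry in the $t_r$, we may assume $a_0=\max_ra_r$. Put
$\mu(l)=(l)+1^m$, and write $B\tK^\sharp_{(l)}=\tilde c_l\tK_{\mu(l)}$.

\emph{Step 1: $\tilde c_l$ is rational in $q^l$.}
Suppose that every $B_\delta$ is regular at $\zeta(\nu)$, and that every
$\nu+(\delta-a_0^n)/2$ is a partition, where $a_0^n=(a_0,\dots,a_0)$.
Evaluating at $\zeta(\nu)$ and using \eqref{eq:sym} gives
$\tilde c_lF_\nu(q^l)=G_\nu(q^l)$. Here $F_\nu(y)$ and $G_\nu(y)$ are the
Laurent polynomials determined by
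\[
F_\nu(q^l)=\hK_\nu(s(\mu(l))),\qquad
G_\nu(q^l)=\sum_\delta B_\delta(\zeta(\nu))\,
\hK^\sharp_{\nu+(\delta-a_0^n)/2}(s^\sharp((l))).
\]
Inverting the first coordinate shows that they are invariant under
\[
\iota:y\mapsto\frac1{q\tau t^{2n-2}y}\qquad\text{and}\qquad
\iota^\sharp:y\mapsto\frac q{\tau^\sharp t^{2n-2}y}
\]
respectively. Moreover $\deg G_\nu\le\nu_1+(k-a_0)/2$.

The coefficient of $z_1^{\nu_1}$ in $K_\nu$ is the Koornwinder polynomial
$K^{(n-1)}_{\bar\nu}$, where $\bar\nu=(\nu_2,\dots,\nu_n)$. This follows by
taking the top coefficient of one variable in Mimachi's identity \cite{Mi},
\cite[Theorem 4.5]{R}. So by \eqref{eq:sym} in $n-1$ variables, the
coefficient of $y^{\nu_1}$ in $F_\nu$ is a nonzero multiple of
$K^{(n-1)}_{1^{m-1}}(\zeta(\bar\nu))$. By Zariski density, we can therefore
choose two partitions $\nu,\kappa$ as above with $\deg F_\nu=\nu_1$,
$\deg F_\kappa=\kappa_1$ and $\nu_1\ne\kappa_1$.

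For large $l$ we then have $\tilde c_l=c(q^l)$, where
$c=G_\nu/F_\nu=G_\kappa/F_\kappa\neq0$. The nonconstant function
$F_\nu/F_\kappa=G_\nu/G_\kappa$ is invariant under both $\iota$ and
$\iota^\sharp$, whose composite multiplies $y$ by a power of $q$. This power
must be trivial. Hence $\tau^\sharp=q^2\tau$, that is, $\sum a_r=4$, and $c$
is $\iota$-invariant.

Now let $m<n$. It suffices to show that $c$ is a nonconstant Laurent
polynomial. For then $\iota$-invariance gives $\deg c\ge1$, and so
$\nu_1+1\le\deg G_\nu\le\nu_1+(k-a_0)/2$.

\emph{Step 2: denominators.}
Let $R=\mathbb Q[q^{\pm1/2},t^{\pm1/2},t_0^{\pm1},\dots,t_3^{\pm1}]$ and
\[
\Pi_l=\prod_{j=2}^n(t^j;q)_l\prod_{r=1}^3(t^{n-1}t_0^\sharp t_r^\sharp;q)_l.
\]
We claim that $\Pi_l\tK^\sharp_{(l)}$ has coefficients in $R$. For $n=1$ this
is visible in the ${}_4\phi_3$ form of the Askey--Wilson polynomial. Rains's
integral operator $I^{+(j-1)}_t$ takes $\tK_{(l)}(;\bt)$ in $j-1$ variables to
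$\tK_{(l)}(;t^{-1/2}\bt)$ in $j$ variables \cite[Corollaries 3.6, 3.7]{R}. On
polynomials of degree at most $l$ in each variable, $(t^j;q)_lI_t^{+(j-1)}$
has matrix entries in $\Z[q,t^{\pm1/2}]$, by the first formula in the proof of
\cite[Theorem 3.4]{R}. The claim follows by induction.

Clear the denominators of the $B_\delta$ and apply Gauss's lemma. We obtain a
nonzero $\rho\in R$, independent of $l$, such that
$\rho\Pi_l\tilde c_l\tK_{\mu(l)}$ has coefficients in $R$. Its value at
$\zeta(0)$ and its leading coefficient give, for large $l$,
\begin{equation}\label{eq:int}
\rho\,\Pi_l\,c(q^l)\in R,\qquad \rho\,\Pi_l\,c(q^l)/k_{\mu(l)}\in R.
\end{equation}

\emph{Step 3: $c$ is a Laurent polynomial.}
Let $\F_0=\mathbb Q(q^{1/2},t^{1/2},t_0t_1,t_0t_2,t_0t_3)$. Then
$\F=\F_0(t_0)$, $\Pi_l\in\F_0$ and $R\subset\F_0[t_0^{\pm1}]$. View $c$ as a
rational function of $(y,t_0)$ over $\overline{\F}_0$. By \eqref{eq:int}, its
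restrictions to the lines $y=q^l$, for large $l$, have poles only in a fixed
finite set of values of $t_0$. A polar curve not parallel to an axis would
meet these lines at infinitely many different values of $t_0$. So there is no
such curve, and the poles of $c$ as a function of $y$ lie in
$\overline{\F}_0\cup\{\infty\}$. But $\tau\in t_0^{-2}\F_0$, so $\iota$ takes
every nonzero element of $\overline{\F}_0$ out of $\overline{\F}_0$. Since $c$
is $\iota$-invariant, its only possible poles are $0$ and $\infty$.

\emph{Step 4: $c$ is not constant.}
For $l$ coprime to $n$, the element $\varpi_l=1-q^{l/2}t^{n/2}$ is prime in
$R$. It divides $1-q^it^j$ only if $(i,j)\in\Z(l,n)$, so it does not divide
$\Pi_l$. In formula \eqref{eq:k} for $k_{\mu(l)}$, it divides the factor
$1-q^lt^n$ of the numerator. It divides no factor of the denominator, because
the powers of $t$ in $C^-_{\mu(l)}(t)$ lie between $1$ and $m<n$, while the
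factors of $C^+$ involve $\tau$. By \eqref{eq:int}, $\rho\,c(q^l)$ has
positive valuation at $\varpi_l$ for infinitely many $l$. This is impossible
if $c$ is a nonzero constant.
\end{proof}

\section{The elliptic case}

We now take generic complex parameters with $0<|p|,|q|,|t|<1$ and
\[
t^{2n-2}t_0t_1t_2t_3u_0u_1=pq.
\]
Let $\theta(x)=(x;p)_\infty(p/x;p)_\infty$ and
$\Theta(v;z)=\prod_i\theta(vz_i)\theta(v/z_i)$. Let $\mathcal T_d$ be the span
of the products of $d$ functions $\Theta(v;\cdot)$; this is the
finite-dimensional space of $BC_n$-symmetric theta functions of degree $d$.
Let $A(u_0)$ be the union over $d$ of the spaces
$\mathcal T_d/\prod_{j=1}^d\Theta(q^{-j}u_0;\cdot)$.

We write $R_\lambda(z;\bt;u_0,u_1)$ for the biorthogonal functions
$\tilde R^{(n)}_\lambda$ of Rains, and $R^*_\lambda(z;v,u_0)$ for his
interpolation functions. We use the following facts from
\cite[\S\S3--5]{Ra} and \cite[\S8]{Rx}; see also \cite{BR}.

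\begin{enumerate}
\item[(E1)] The $R_\lambda$ form a basis of $A(u_0)$, with $R_0=1$. For
generic $v$, the $R_\mu$ with $\mu\subset\lambda$ have the same span as the
$R^*_\mu(z;v,u_0)$ with $\mu\subset\lambda$. Moreover
\[
R^*_{\mu+1^n}(z;v,u_0)\propto
\frac{\Theta(v;z)}{\Theta(u_0/q;z)}R^*_\mu(z;qv,u_0/q).
\]
\item[(E2)] The families $R_\lambda(z;\bt;u_0,u_1)$ and
$R_\lambda(z;\bt;u_1,u_0)$ are biorthogonal, with nonzero norms. The density
depends on $u_0,u_1$ through
$\prod_i\Gamma(u_0z_i^{\pm1})\Gamma(u_1z_i^{\pm1})$, where
$\Gamma(qx)=\theta(x)\Gamma(x)$.
\item[(E3)] We have $R_\lambda(\zeta(\nu))=\hat R_\nu(s(\lambda))$, where now
$\hat t_0=\sqrt{\tau/pq}$, $\hat t_r=t_0t_r/\hat t_0$ for $r=1,2,3$, and
$\hat u_r=\hat t_0u_r/t_0$.
\item[(E4)] With $x_i=z_i^{\sigma_i}$ and $h=p/t^{n-1}u_0t_1t_2$, the operator
\[
Df=\sum_{\sigma\in\{\pm1\}^n}\prod_i
\frac{\theta(u_0x_i)\theta(t_1x_i)\theta(t_2x_i)\theta(hx_i)}{\theta(x_i^2)}
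\prod_{i<j}\frac{\theta(tx_ix_j)}{\theta(x_ix_j)}\,f(q^{\sigma/2}z)
\]
takes
$R_\lambda(z;q^{-1/2}t_0,q^{1/2}t_1,q^{1/2}t_2,q^{-1/2}t_3;q^{1/2}u_0,q^{-1/2}u_1)$
to a multiple of $R_\lambda(z;\bt;u_0,u_1)$.
\end{enumerate}

\begin{lem}\label{lem:mult}
For $P\in\mathcal T_d$, let $M(P)$ be multiplication by
$P/\prod_{j=1}^d\Theta(q^{-j}u_0;z)$. Then $M(P)$ takes
$R_\lambda(z;\bt;q^{-d}u_0,q^du_1)$ to a combination of the
$R_\mu(z;\bt;u_0,u_1)$ with $|\mu_i-\lambda_i|\le d$ for all $i$.
\end{lem}

\begin{proof}
It suffices to take $d=1$ and $P=\Theta(v;z)$ with $v$ generic. By (E1), only
$\mu\subset\lambda+1^n$ occur. By (E2), the adjoint is a constant times
multiplication by $\Theta(v;z)/\Theta(u_1;z)$. This is an operator of the same
kind, with $(u_0,u_1)$ replaced by $(qu_1,u_0/q)$. Hence also
$\lambda\subset\mu+1^n$.
\end{proof}

\begin{thm}\label{thm:ell}
Let $1\le m\le n$ and $d=4n+m$. There is a difference operator $B$ of order
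$2d$, with abelian functions as coefficients, such that
\[
B\,R_\lambda(z;t_0,t_1,t_2,q^2t_3;q^{d-2}u_0,q^{-d}u_1)
\]
is a nonzero multiple of $R_{\lambda+1^m}(z;\bt;u_0,u_1)$ whenever
$\ell(\lambda)\le m$. Consequently, up to a nonzero scalar, every $R_\lambda$
is obtained from $1$ by applying one such operator for each column of
$\lambda$.
\end{thm}

\begin{proof}
Let $\sharp$ denote the parameter shift in the statement. Then
$\zeta^\sharp=\zeta$, and the dual parameters become
\begin{equation}\label{eq:dualshift}
(q\hat t_0,\ \hat t_1/q,\ \hat t_2/q,\ q\hat t_3;\
q^{d-1}\hat u_0,\ q^{1-d}\hat u_1).
\end{equation}
We first construct an operator in the dual variables. Put
$\xi_j=q\hat t_0t^{n-j}$ and
\[
G(x;s)=\prod_{j\le m}\Theta(qx_j;s)\Theta(q/x_j;s)
\prod_{j>m}\Theta(\xi_j;s)\Theta(q\xi_j;s).
\]
This is a symmetric theta function of degree $2n$, both in $s$ and in
$x_1,\dots,x_m$. Setting $x_j=\xi_j$ for $j>m$ maps $\mathcal T_{2n}$ onto its
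$m$-variable analogue. So there are $P_a,\bar P_a\in\mathcal T_{2n}$ with
$G(x;s)=\sum_aP_a(x)\bar P_a(s)$ whenever $x_j=\xi_j$ for $j>m$. For
$Q=\prod_{j\le m}\Theta(v_j;\cdot)$, define
\[
X=\sum_aM(P_a)\,D\,M(Q)\,D\,M(\bar P_a).
\]
The parameters of the factors are chosen successively from the right, starting
from those of $\hat R_\nu$, so that (E4) and Lemma \ref{lem:mult} apply at
each step. The final parameters are \eqref{eq:dualshift}. Hence
\begin{equation}\label{eq:local}
X\hat R_\nu=\sum_\kappa b_{\nu\kappa}\hat R^\sharp_\kappa,\qquad
|\kappa_i-\nu_i|\le d\ \text{ for all }i.
\end{equation}

On the other hand,
$(Xg)(s^\sharp(\lambda))=\sum_\mu X_{\lambda\mu}\,g(s(\mu))$, where each $D$
adds a vector in $\{0,1\}^n$ to the index. Only partitions occur, since any
other term contains the vanishing factor $\theta(ts_{i+1}/s_i)$ for some $i$.

Suppose $\ell(\lambda)\le m$. Then $X_{\lambda\mu}$ contains the factor
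$G(s^\sharp(\lambda);s(\mu))$, and
$s_j(\mu)=q^{\mu_j-\lambda_j-1}s^\sharp_j(\lambda)$. This factor vanishes if
$\mu_j-\lambda_j\in\{0,2\}$ for some $j\le m$, or if $\mu_j\in\{1,2\}$ for
some $j>m$. So only $\mu=\lambda+1^m$ remains, and for it the factor is
nonzero. Thus $X_{\lambda,\lambda+1^m}$ is a nonzero multiple of
\[
\sum_{\lambda\subset\eta\subset\lambda+1^m}a_\eta\,Q(q^{1/2}s(\eta)).
\]
Here $a_\eta$ is the product of one coefficient from each $D$ and the
reciprocal of the denominator of $M(Q)$. By inspection, $a_{\lambda+1^m}\ne0$
for generic parameters. At $v_j=q^{1/2}s_j(\lambda)$, the term
$\eta=\lambda+1^m$ is nonzero and all others vanish. So the sum is a nonzero
analytic function of $(v_1,\dots,v_m)$. There are only countably many
$\lambda$, so we can choose the $v_j$ to make all these sums nonzero.

Now define a linear map $B$ by
$BR^\sharp_\lambda=\sum_\mu X_{\lambda\mu}R_\mu$ for all $\lambda$. It has the
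required action when $\ell(\lambda)\le m$. By (E3) and \eqref{eq:local},
\[
(BR^\sharp_\lambda)(\zeta(\nu))=(X\hat R_\nu)(s^\sharp(\lambda))
=\sum_\kappa b_{\nu\kappa}R^\sharp_\lambda(\zeta(\kappa)),
\]
and by linearity the same relation holds for every $f\in A(u_0^\sharp)$.

The functions in $A(u_0^\sharp)$ and $A(u_0)$ are regular at the points
$\zeta(\kappa)$, $\kappa\in\Z^n$, and can take arbitrary values on any finite
set of them. The points $\zeta(\nu)$ with $\nu$ a partition are Zariski dense
in $(\mathbb C^*/p^{\Z})^n$. The proof of Lemma \ref{lem:transfer} therefore
applies unchanged. It shows that $B$ is a difference operator with shifts
$q^\eps$, $|\eps_i|\le d$, and abelian coefficients.
\end{proof}

\begin{rem}
It would be interesting to know whether order three can also be attained in
the elliptic case.
\end{rem}

\end{document}
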